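\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\barM}{\overline{M}_1}
\newcommand{\powfp}{\mathcal{P}_{\mathsf f}^+}
\newcommand{\down}{{\downarrow}}
\newcommand{\run}[1]{\overset{#1}{\Longrightarrow}}

\title{Behavioural Equivalence Games for All Graded Monads}
\author{Claude}
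\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded monads give a uniform account of process equivalences between linear time and branching time. Ford, Beohar, K\"onig, Milius, and Schr\"oder have derived a Spoiler-Duplicator game from such a semantics, and have proved it sound and complete under two hypotheses: the graded monad is depth-1, and an associated functor preserves monomorphisms. We remove both hypotheses by extending the game, chiefly by letting Duplicator declare auxiliary states. The extended game is sound and complete for every graded semantics on sets, and its infinite version captures infinite-depth equivalence for every depth-1 graded semantics. The original game is incomplete in general, and we determine exactly over which finitary depth-0 theories it is always complete. Finally, we show that no game on an effectively given finite arena can replace it: for one fixed finite depth-1 extension of the theory of simulation, graded equivalence of finite labelled transition systems is $\Pi^0_1$-complete, and infinite-depth equivalence is $\Sigma^1_1$-complete.
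\end{abstract}

\section{Introduction}

Process equivalences vary in two respects: the type of the systems being compared, and how much of their branching is observed~\cite{Glabbeek90}. Universal coalgebra~\cite{Rutten00} represents the first by a functor $G$. \emph{Graded semantics}~\cite{MPS15,DMS19} represents the second by a graded monad $\M=(M_n)_{n\in\omega}$, or equivalently by an equational theory whose terms have a depth that counts transition steps.

Ford et al.~\cite{FBKMS22} turn this equational description into a game, in which Duplicator justifies an equation between states by claiming equations between their successors, and Spoiler selects a claim to be examined next. We call their game \emph{closed}, since all claims concern states of the given system. Their main theorem~\cite[Thm.~6.6]{FBKMS22} says that the $n$-round closed game characterizes equivalence at depth $n$, provided that
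\begin{itemize}
\item[(a)] $\M$ is presented by operations and axioms of depth at most $1$, and
\item[(b)] the functor $\barM$ that $\M$ induces on $M_0$-algebras preserves monomorphisms.
\end{itemize}
Their characterization of infinite-depth equivalence~\cite[Thm.~7.5]{FBKMS22} has the same hypotheses. One would like to have a game for every graded semantics. We provide one, and show that the closed game has to be changed for this purpose.

In our \emph{open} game, Duplicator may add states to the system, and may invoke an axiom of depth $k$ as long as $k$ rounds remain. Each round still checks a single derivation of depth $1$. The open game is sound and complete for \emph{all} graded monads on $\Set$, with no condition on depth, arity, or monomorphisms (Theorem~\ref{thm:main}). Its infinite version captures infinite-depth equivalence for all depth-1 graded monads, which is the whole range in which that notion is defined (Theorem~\ref{thm:inf}).

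For the closed game, hypothesis (b) cannot be dropped: completeness fails after two rounds on a labelled transition system with four states (Example~\ref{ex:four}). In fact, for a finitary monad $T$, the closed game is complete for all finitary depth-1 theories with $M_0=T$ iff every embedding of non-empty $T$-algebras is pure (Theorem~\ref{thm:pure}). This holds for weights in a field, and fails for both nondeterminism and probability.

Under (a) and (b), if $M_01=1$ and $M_0$ preserves finite sets, then graded and infinite-depth equivalence on a finite system agree and are obtained by a finite fixpoint iteration~\cite[Rem.~7.9]{FBKMS22}. We show that without (b), they can be $\Pi^0_1$-complete and $\Sigma^1_1$-complete, respectively (Theorem~\ref{thm:hard}). An unbounded arena is thus unavoidable in any effective game of this generality.

\paragraph*{Related Work.}
The format of our game, and the strategy of playing kernels of behaviour maps, come from~\cite{FBKMS22}. Forster, Schr\"oder, and Wild~\cite{FSW24} extend the closed game to preorders, metrics, and other conformances, again for depth-1 graded monads and under a preservation condition on $\barM$. Graded semantics has also been developed for nominal systems~\cite{SSC26}. These works change the base category, whereas we stay in $\Set$ and remove the conditions on the monad.

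Our certificates for the infinite game are precongruences~\cite{AM89} on an extension of the system; Staton~\cite{Staton11} compares precongruences with behavioural equivalence in general categories. Separating proof steps at the root from steps below it is also the basis of the infinitary equational logic of Endrullis et al.~\cite{EHHPS15}. Purity in general varieties is studied by Borceux and Rosick\'y~\cite{BR04}, and our proof of Theorem~\ref{thm:pure} uses a known encoding of conditional equations by equations~\cite{CS18}. Equivalence of stream specifications is known to reach the analytical hierarchy~\cite{EHB12}; there the equations are the input, while here they are fixed and the input is a finite transition system. Our reduction starts from the classical hardness of termination under unbounded nondeterminism~\cite{AP86}.

\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes notation. The finite and infinite open games are treated in Sections~\ref{sec:games} and~\ref{sec:inf}, and the closed game in Section~\ref{sec:closed}. Section~\ref{sec:cases} gives examples, and Section~\ref{sec:hard} the complexity results. Proofs are in the appendix.

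\section{Preliminaries}\label{sec:prelims}

We recall graded semantics in its syntactic form~\cite{MPS15,FBKMS22}.

\paragraph*{Graded theories.}
In a graded signature, each operation has an arity (a cardinal) and a depth (a natural number). The class $\Tm_k(V)$ of \emph{terms of depth $k$} over $V$ is defined inductively: variables have depth $0$, and an operation of depth $k$ applied to terms that all have depth $j$ yields a term of depth $j+k$. An \emph{equation of depth $k$} is a pair of terms of depth $k$. Since closed terms have several depths, we regard $k$ as part of the equation. A \emph{graded theory} $\T$ consists of a signature and axioms, both of which may be proper classes. It is \emph{finitary} if all arities are finite, and \emph{depth-1} if all operations and axioms have depth at most $1$.

We write $Z\vdash s=t$ if $s=t$ follows by reflexivity, symmetry, transitivity, and congruence from the equations in $Z$ and from instances $l\sigma=r\sigma$ of axioms, where $\sigma\colon V\to\Tm_j(Y)$ for some $j$. No substitution is applied to the equations in $Z$. A derivation of an equation of depth $n$ contains only equations of depth at most $n$. The theory \emph{presents} the graded monad $\M$ in which $M_kV$ is $\Tm_k(V)$ modulo derivable equality; these quotients are required to be sets. Every graded monad on $\Set$ has a presentation~\cite{MPS15}. We often identify a term with its class.

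A \emph{model of height $n\le\omega$} has carriers $A_j$ for finite $j\le n$. It interprets each $I$-ary operation of depth $k$ by maps $A_j^I\to A_{j+k}$, and satisfies each axiom of depth $k$ under all valuations in $A_j$, whenever $j+k\le n$. Derivations are sound in models, and $(M_jV)_{j\in\omega}$ is a model. Models of height $0$ are just algebras for the monad $M_0$. We write $FV$ for the free $M_0$-algebra $M_0V$.

\paragraph*{Graded semantics.}
A \emph{system} $(X,d)$ is a set of states with a map $d\colon X\to\Tm_1(X)$, which we read as a substitution. Let $!$ substitute the element $\star$ of $1=\{\star\}$ for every state. The \emph{$n$-step behaviour} of $s\in\Tm_0(X)$ is
\[
 \beta_n(s)=sd^n!\ \in M_n1,
\]
obtained by applying $d$ $n$ times and then $!$. Terms $s,t$ are \emph{depth-$n$ equivalent} if $\beta_n(s)=\beta_n(t)$, and \emph{graded equivalent} if this holds for all $n$.

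A \emph{graded semantics} $(\alpha,\M)$ for a set functor $G$ is a graded monad with a natural transformation $\alpha\colon G\to M_1$. A coalgebra $\gamma\colon X\to GX$ becomes a system once we choose a term $d(x)$ representing each $\alpha_X(\gamma(x))$. Then $\beta_n\colon FX\to M_n1$ is the homomorphism written $(\gamma^{(n)})^*_0$ in~\cite{FBKMS22}. Every system arises in this way, with $G=M_1$ and $\alpha=\mathrm{id}$.

\paragraph*{Pre-determinization.}
Let $\T$ be depth-1. Every $M_0$-algebra $A$ freely generates a model $(A,\barM A)$ of height $1$. This defines an endofunctor $\barM$ on $M_0$-algebras with $\barM M_nV=M_{n+1}V$, and every element of $\barM A$ is the value of a depth-1 term over $A$. The \emph{pre-determinization} of $(X,d)$ is the $\barM$-coalgebra $d^\#\colon FX\to\barM FX$, $s\mapsto sd$. For a homomorphism $h\colon FX\to A$ put
\[
 h^+=\barM h\cdot d^\#\colon FX\to\barM A.
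\]
We have $\beta_{n+1}=\beta_n^+$~\cite[proof of Thm.~6.6]{FBKMS22}, and $h$ is a coalgebra morphism into $(A,a)$ iff $h^+=a\cdot h$. Terms $s,t$ are \emph{infinite-depth equivalent} if some coalgebra morphism with domain $(FX,d^\#)$ merges them. This notion is mainly intended for the case $M_01=1$.

For a set $Z$ of depth-0 equations over $X$, let $e_Z\colon FX\to FX/Z$ be the quotient by the congruence generated by $Z$.

\begin{lem}[{cf.~\cite[Rem.~6.2]{FBKMS22}}]\label{lem:derive}
Let $\T$ be depth-1 and $u,v\in\Tm_1(X)$. Then $Z\vdash u=v$ iff $\barM e_Z$ merges $u$ and $v$. In particular, $Z\vdash sd=td$ iff $e_Z^+(s)=e_Z^+(t)$.
\end{lem}

\section{Open Behavioural Equivalence Games}\label{sec:games}

Let $\T$ be any graded theory. A round of the game will account for one transition step, so we first split up operations that span several steps. Add a unary operation $\delta$ of depth $1$. Replace each operation $f$ of depth $k\ge2$ by an operation $f^\circ$ of depth $1$ and the same arity, and write $\delta^{k-1}(f^\circ(\dots))$ for $f(\dots)$ in the axioms. Every system for $\T$ is also a system for the resulting theory $\T'$.

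\begin{lem}\label{lem:split}
On systems for $\T$, the theories $\T$ and $\T'$ induce the same depth-$n$ equivalences.
\end{lem}

If $\T$ has operations of depth greater than $1$, the game for $\T$ is by definition the game for $\T'$. So we assume from now on that operations have depth at most $1$. Axioms remain unrestricted.

An equational proof may pass through terms that describe no state of the given system. We therefore let Duplicator create states for such terms. To use a deep axiom, she exhibits two states that unfold to its two sides.

\begin{defn}
An \emph{extension} of $(X,d)$ is a system on a set $Y\supseteq X$ whose transition map, again written $d$, agrees with the given one on $X$. The elements of $Y\setminus X$ are \emph{auxiliary states}. The set $\Ax_n(Y)$ consists of the depth-1 equations $d(y)=d(z)$, for $y,z\in Y$, such that
\[
 yd^k\text{ is the term }l\rho\qquad\text{and}\qquad zd^k\text{ is the term }r\rho
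\]
for some axiom $l=r$ of depth $k$ with $2\le k\le n$ and some substitution $\rho$ with values in $\Tm_0(Y)$.
\end{defn}

Membership in $\Ax_n(Y)$ is syntactic matching and involves no equational reasoning. Passing to an extension does not change the behaviour of existing terms.

\begin{defn}\label{def:game}
A configuration of the \emph{$n$-round open game} is a system $(X,d)$ with a pair $(s,t)$ of depth-0 terms over $X$. When $m\ge1$ rounds remain, the next round is played as follows.
\begin{enumerate}
\item Duplicator (D) chooses an extension $(Y,d)$ and a set $Z$ of depth-0 equations over $Y$ that is \emph{admissible}, meaning that $Z\cup\Ax_m(Y)\vdash sd=td$.
\item Spoiler (S) chooses $(s',t')\in Z$. Play continues from $(Y,d)$ and $(s',t')$.
\end{enumerate}
A player without a move loses. When no rounds remain, D wins iff the current pair satisfies $\vdash s!=t!$.
\end{defn}

If $\T$ is depth-1, then $\Ax_m(Y)$ is empty. Requiring in addition that $Y=X$ gives the \emph{closed game}, which by Lemma~\ref{lem:derive} is the game of~\cite[Def.~6.3]{FBKMS22}. Our main result is the following.

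\begin{thm}\label{thm:main}
For every graded theory, every system $(X,d)$, and every $n\in\omega$, D wins the $n$-round open game at $(s,t)$ iff $\beta_n(s)=\beta_n(t)$. In that case she can win while declaring auxiliary states only in the first round. If the theory is finitary, she can alternatively win by moves that each consist of finitely many new states and equations.
\end{thm}

\begin{cor}
Let $(\alpha,\M)$ be any graded semantics for a set functor $G$, and fix any presentation of $\M$. States $x,y$ of a $G$-coalgebra are $(\alpha,\M)$-behaviourally equivalent iff D wins the $n$-round open game at $(x,y)$ for all $n$.
\end{cor}

\begin{rem}\label{rem:two}
Ford et al.\ also consider play on two separate systems, where each claim must relate a term over one system to a term over the other. They observe that this variant of the closed game can be incomplete~\cite[Rem.~6.5]{FBKMS22}. If D may extend each of the two systems, then it is complete for every depth-1 theory; see Appendix~\ref{app:games}.
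\end{rem}

\section{Infinite-Depth Behavioural Equivalence}\label{sec:inf}

Let $\T$ be depth-1, so that infinite-depth equivalence is defined. Arities remain arbitrary.

\begin{defn}
The \emph{infinite} open and closed games have rounds as in Definition~\ref{def:game}, with no bound on their number, and D wins all infinite plays. A \emph{certificate} for a pair $(s,t)$ over $(X,d)$ is an extension $(Y,d)$ with a set $Z\ni(s,t)$ of depth-0 equations over $Y$ such that $Z\vdash ud=vd$ for all $(u,v)\in Z$.
\end{defn}

\begin{thm}\label{thm:inf}
For every depth-1 theory and all depth-0 terms $s,t$ over a system, the following are equivalent.
\begin{enumerate}
\item The terms $s,t$ are infinite-depth equivalent.
\item D wins the infinite open game at $(s,t)$.
\item There is a certificate for $(s,t)$.
\end{enumerate}
\end{thm}

\section{Completeness of the Closed Game}\label{sec:closed}

We next ask when D can do without auxiliary states. Theories in this section are depth-1. The closed games are always sound, since they only restrict D. We call a closed game \emph{complete} if, on all systems, D wins at all pairs that are equivalent at the relevant depth. The proofs in~\cite{FBKMS22} give the following.

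\begin{lem}\label{lem:closed}
If $\barM$ preserves embeddings of non-empty algebras, then the finite and infinite closed games are complete.
\end{lem}

An embedding $A\subseteq B$ of algebras is \emph{pure} if every finite system of equations with parameters in $A$ that has a solution in $B$ has one in $A$. Informally, purity allows D to replace auxiliary states by terms over the existing ones. It is exactly the condition on $M_0$ that makes hypothesis (b) dispensable.

\begin{thm}\label{thm:pure}
For a finitary monad $T$ on $\Set$, the following are equivalent.
\begin{enumerate}
\item Every embedding of non-empty $T$-algebras is pure.
\item For every finitary depth-1 theory with $M_0=T$, all finite closed games are complete.
\item For every finitary depth-1 theory with $M_0=T$, the infinite closed game is complete.
\end{enumerate}
If (1) fails, then (2) and (3) fail for a theory with finitely many operations and axioms of depth $1$, on a finite system where S wins within two rounds.
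\end{thm}

\begin{expl}
Condition (1) holds for sets and for vector spaces, where the embeddings in question split. For modules over a ring $R$, it holds iff $R$ is von Neumann regular~\cite[\S4]{Lam99}. It fails in the following cases.
\begin{enumerate}
\item Join semilattices, with or without bottom. Take $A=\{\emptyset,\{1,2\},\{1,3\},\{2,3\},\{1,2,3\}\}$ inside the powerset of $\{1,2,3\}$, and the system $y\le\{1,2\}$, $y\le\{1,3\}$, $y+\{2,3\}=\{1,2,3\}$.
\item Convex algebras. Take $[0,1]\subseteq[0,2]$ and the equation $\frac12\cdot0+\frac12\cdot y=1$.
\item Commutative monoids. Take $2\mathbb N\subseteq\mathbb N$ and the equation $y+y=2$.
\end{enumerate}
\end{expl}

Lemma~\ref{lem:closed} also has a converse for an individual graded monad, once states may carry outputs. If $M_01=1$ and $O$ is an $M_0$-algebra, then there is a depth-1 graded monad $\M^O$ with the same depth-0 part whose induced functor is $O\times\barM(-)$ (Appendix~\ref{app:closed}).

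\begin{propn}\label{prop:outputs}
Let $M_01=1$. Then $\barM$ preserves embeddings of non-empty algebras iff the $2$-round closed game for $\M^O$ is complete for every $M_0$-algebra $O$.
\end{propn}

\section{Case Studies}\label{sec:cases}

We give one example outside each of the hypotheses (a) and (b).

\paragraph*{Commuting actions.}
The graded theory of traces consists of join semilattices with bottom and unary depth-1 actions that preserve finite joins. Add the depth-2 axioms $a(b(\xi))=b(a(\xi))$ for pairs of independent actions. Then $\beta_n(x)$ is the set of Mazurkiewicz traces of length $n$ at $x$. The new axioms change $M_2$ but not $M_0$ or $M_1$, so the graded monad is not depth-1.

\begin{expl}
Let $a$ be independent of $b$ and $c$, and consider the processes $x=a.b.c.\mathbf 0$ and $y=b.c.a.\mathbf 0$ in the $3$-round game. D declares $z'=a.c.\mathbf 0$ and $z=b.z'$. The equation $d(x)=d(z)$ lies in $\Ax_3$, so the single claim $z'=c.a.\mathbf 0$ is admissible. The unfolding of this claim lies in $\Ax_2$, so D next plays $Z=\emptyset$ and wins. She cannot do this in the $2$-round game, and indeed $x$ and $y$ differ at depth $2$.
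\end{expl}

\paragraph*{Variants of simulation.}
Call a theory \emph{simulation-like} if it has the following form. Its depth-0 part is the theory of join semilattices without bottom, so $M_0$ is the non-empty finite powerset monad $\powfp$ and $M_01=1$. Its depth-1 operations are unary actions from a finite set $\A$. Writing $s\le t$ for $s+t=t$, it has finitely many further axioms, each of the shape
\[
 b(t)\le a_1(t_1)+\dots+a_k(t_k)
\]
with depth-0 terms $t,t_i$, and these include monotonicity $a(\xi)\le a(\xi+\zeta)$ of every action. Such a theory is a semantics of serial, finitely branching labelled transition systems (LTS), that is, of coalgebras for $\powfp(\A\times-)$, where $d(x)$ is the sum of all $a(x')$ such that $x'$ is an $a$-successor of $x$. Monotonicity alone gives the theory of simulation~\cite{DMS19,FBKMS22}.

For a semilattice $A$, a \emph{fact} is a formal expression $a(u)$ with $a\in\A$ and $u\in A$. A set of facts is \emph{saturated} if, for every axiom of the above shape and every valuation in $A$, it contains the fact on the left whenever it contains all facts on the right. For $z\in\barM A$, let $\down z$ be the set of facts whose value is below $z$.

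\begin{lem}\label{lem:facts}
Every $z\in\barM A$ is the join of a finite non-empty set $S$ of facts, and for any such $S$, the set $\down z$ is the least saturated set containing $S$.
\end{lem}

\begin{expl}\label{ex:four}
Take monotone actions $a,b,c,e$ and the one further axiom $c(\zeta)\le a(\xi)+b(\xi)$. Consider the LTS on $X=\{p,q,x,y\}$ given by
\begin{align*}
 d(p)&=e(p)+a(p), & d(x)&=a(p)+b(q),\\
 d(q)&=e(q)+b(q), & d(y)&=a(p)+b(q)+c(p).
\end{align*}
An auxiliary state $z$ with $d(z)=e(z)$, together with $Z=\{z\le p,\ z\le q,\ x=y\}$, is a certificate, because $Z\vdash c(p)\le a(z)+b(z)\le a(p)+b(q)$. As $M_01=1$, playing $Z$ also wins all finite open games. So $x$ and $y$ are both graded equivalent and infinite-depth equivalent.

Nevertheless, S wins the closed game within two rounds. If $Z$ is admissible at $(x,y)$, then $p$ and $q$ have a common lower bound in $FX/Z$: otherwise the facts $a(u)$ with $u\le p$ and $b(u)$ with $u\le q$ form a saturated set that omits $c(p)$. If D can also answer every challenge to $Z$, then $Z\subseteq\ker\beta_1$ by soundness. But $\beta_1$ maps $p,q,x,y$ to the saturated sets of actions $\{e,a\}$, $\{e,b\}$, $\{a,b,c\}$, $\{a,b,c\}$. None of these, and hence no join of them, is below both of the first two.
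\end{expl}

\section{Complexity on Finite Systems}\label{sec:hard}

In Example~\ref{ex:four}, one auxiliary state suffices. One might hope that a computable number always does, or that some other finite arena works. The next theorem excludes both possibilities. Completeness is meant under many-one reductions.

\begin{thm}\label{thm:hard}
For every simulation-like theory, graded equivalence of states in finite serial LTS is in $\Pi^0_1$, and infinite-depth equivalence is in $\Sigma^1_1$. There is a simulation-like theory for which the first problem is $\Pi^0_1$-complete and the second is $\Sigma^1_1$-complete.
\end{thm}

\begin{cor}\label{cor:hard}
For this theory, the two equivalences differ on finite LTS. Moreover, some finite LTS has states $x,y$ that are equivalent in both senses, although no certificate for $(x,y)$ is hyperarithmetical, and on every finite extension S wins some finite closed game at $(x,y)$.
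\end{cor}

\section{Conclusions and Future Work}

Every graded semantics on sets has a sound and complete equivalence game that proceeds one transition step at a time. For depth-1 theories, preservation of monomorphisms serves to confine play to the given system. Without it, Duplicator may need states that cannot be computed from that system. For deeper theories, the winner of our game depends only on the graded semantics, but its moves depend on the presentation, and we have not proposed a notion of infinite-depth equivalence. It remains to find such a notion, to classify the monads $M_0$ over which all finite depth-1 theories have decidable equivalence, and to carry open games over to conformances~\cite{FSW24}.

\begin{thebibliography}{99}\small
\bibitem{AM89} P.~Aczel and N.~Mendler. A final coalgebra theorem. \emph{CTCS} 1989.
\bibitem{AP86} K.~Apt and G.~Plotkin. Countable nondeterminism and random assignment. \emph{J.~ACM} 33, 1986.
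\bibitem{BR04} F.~Borceux and J.~Rosick\'y. On von Neumann varieties. \emph{Theory Appl.\ Categ.} 13, 2004.
\bibitem{CS18} K.~Claessen and N.~Smallbone. Efficient encodings of first-order Horn formulas in equational logic. \emph{IJCAR} 2018.
\bibitem{DMS19} U.~Dorsch, S.~Milius, and L.~Schr\"oder. Graded monads and graded logics for the linear time -- branching time spectrum. \emph{CONCUR} 2019.
\bibitem{EHHPS15} J.~Endrullis, H.~H.~Hansen, D.~Hendriks, A.~Polonsky, and A.~Silva. A coinductive framework for infinitary rewriting and equational reasoning. arXiv:1505.01128, 2015.
\bibitem{EHB12} J.~Endrullis, D.~Hendriks, and R.~Bakhshi. On the complexity of equivalence of specifications of infinite objects. arXiv:1207.0158, 2012.
\bibitem{FBKMS22} C.~Ford, H.~Beohar, B.~K\"onig, S.~Milius, and L.~Schr\"oder. Graded monads and behavioural equivalence games. \emph{LICS} 2022. Numbering follows arXiv:2203.15467.
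\bibitem{FSW24} J.~Forster, L.~Schr\"oder, and P.~Wild. Conformance games for graded semantics. arXiv:2411.03069, 2024.
\bibitem{Glabbeek90} R.~van Glabbeek. The linear time -- branching time spectrum. \emph{CONCUR} 1990.
\bibitem{Lam99} T.~Y.~Lam. \emph{Lectures on Modules and Rings}. Springer, 1999.
\bibitem{MPS15} S.~Milius, D.~Pattinson, and L.~Schr\"oder. Generic trace semantics and graded monads. \emph{CALCO} 2015.
\bibitem{Minsky67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Rutten00} J.~Rutten. Universal coalgebra: a theory of systems. \emph{Theoret.\ Comput.\ Sci.} 249, 2000.
\bibitem{Sacks90} G.~Sacks. \emph{Higher Recursion Theory}. Springer, 1990.
\bibitem{SSC26} H.~Schulze, L.~Schr\"oder, and \"U.~Cengiz. Graded semantics of nominal systems. \emph{CONCUR} 2026.
\bibitem{Staton11} S.~Staton. Relating coalgebraic notions of bisimulation. \emph{Log.\ Methods Comput.\ Sci.} 7, 2011.
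\end{thebibliography}

\appendix
\section{Omitted Proofs and Details}

\subsection{Proofs for Sections~\ref{sec:prelims} and~\ref{sec:games}}\label{app:games}

\begin{proof}[Proof of Lemma~\ref{lem:derive}]
Let $A_j$, for $j=0,1$, be $\Tm_j(X)$ modulo derivability from $Z$. This is a model of height $1$ with $A_0=FX/Z$. Given a model $(B_0,B_1)$ and a homomorphism $A_0\to B_0$, the induced valuation of $X$ satisfies $Z$. By soundness, evaluation of depth-1 terms descends to $A_1$, and this is the only way to extend the homomorphism. So $(A_0,A_1)$ is free over $A_0$. Hence $A_1=\barM A_0$, and $\barM e_Z$ is the quotient map $M_1X\to A_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Derivations in $\T$ translate to derivations in $\T'$. Conversely, suppose that $\T'$ derives $sd^n!=td^n!$. Each set $M_i1$ is non-empty, as it contains $\beta_i(s)$. Put $B_j=\prod_{i\ge j}M_i1$. With componentwise operations, $B$ is a model of $\T$, being the product over $i\in\omega$ of the shifted models $(M_{j+i}1)_j$.

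Let $\delta\colon B_j\to B_{j+1}$ drop the first component. For $f$ of depth $k\ge2$, let $f^\circ\colon B_j^I\to B_{j+1}$ agree with $f$ in the components $i\ge j+k$ and take arbitrary values in the others. Then $\delta^{k-1}f^\circ=f$, so $B$ is a model of $\T'$. Evaluate $sd^n!=td^n!$ in $B$, assigning to $\star$ an element of $B_0$ with first component $\star$. The first components of the two values are $\beta_n(s)$ and $\beta_n(t)$, computed in $\T$.
\end{proof}

\begin{lem}[Flattening]\label{lem:flat}
Let $(Y,d)$ be a system and $t\in\Tm_k(Y)$. Some extension has a depth-0 term $\hat t$ such that $\hat td^k$ is the term $t$. If $k\ge1$, then $\hat t$ can be taken to be a state. If $t$ is finite, finitely many new states suffice, and their transitions mention only new states and variables of $t$.
\end{lem}
\begin{proof}
For $k=0$ take $\hat t=t$. For $k\ge1$, cut $t$ below its topmost depth-1 operations. This writes $t$ as $u\sigma$ with $u\in\Tm_1(V)$ and $\sigma\colon V\to\Tm_{k-1}(Y)$. Flatten all $\sigma(v)$ by induction, using disjoint sets of new states. Then add a state $\hat t$ with $d(\hat t)=u\rho$, where $\rho(v)=\widehat{\sigma(v)}$.
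\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Rightarrow$) We use induction on $n$. The case $n=0$ is the winning condition. Let $(Y,Z)$ be a winning move with $n\ge1$ rounds remaining. Consider the model $(M_{n-1}1,M_n1)$ of height $1$ with the valuation $\beta_{n-1}$ of $Y$. In it, a depth-0 term $u$ has value $\beta_{n-1}(u)$, and $ud$ has value $\beta_n(u)$. By induction, the valuation satisfies $Z$. It also satisfies $\Ax_n(Y)$: if $yd^k=zd^k$ is an instance of an axiom and $k\le n$, then so is $yd^n!=zd^n!$. Hence it satisfies $sd=td$, that is, $\beta_n(s)=\beta_n(t)$.

\medskip\noindent
($\Leftarrow$) Fix a derivation of $sd^n!=td^n!$. Together with $d$, $s$, and $t$, it uses only a set of operations and axioms. A winning strategy for the resulting subtheory also wins the game for $\T$. So we may assume that $\T$ is a set.

We extend $X$ in two stages. First add a state $x_0$ with $d(x_0)=sd$, and flatten all terms of all depths over $\{x_0\}$. In the resulting extension $Y_1$,
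\begin{equation}\label{eq:surj}
 \beta_j\colon\Tm_0(Y_1)\to M_j1\quad\text{is surjective for every }j.
\end{equation}
Second, for every axiom $l=r$ of depth at least $2$ and every substitution $\rho$ of its variables by terms in $\Tm_0(Y_1)$, flatten $l\rho$ and $r\rho$. Call the result $Y$, and put
\[
 Z_m=\{(u,v)\in\Tm_0(Y)^2\mid\beta_m(u)=\beta_m(v)\}.
\]
D declares $Y$ in the first round, and plays $Z_m$ whenever $m+1$ rounds remain. We have $(s,t)\in Z_n$, and all pairs in $Z_0$ pass the final check. So it suffices to show that $Z_m$ is admissible at every pair in $Z_{m+1}$.

For $u,v\in\Tm_1(Y)$, write $u\approx v$ if $Z_m\cup\Ax_{m+1}(Y)\vdash u=v$, and let $[u]$ be the class of $u$. We build a model $A$ of height $m+1$. Up to level $m$ it is the model $(M_j1)_{j\le m}$. Its top carrier is $A_{m+1}=\Tm_1(Y)/{\approx}$, on which depth-0 operations act by term formation. A depth-1 operation $f$ acts on $A_m$ by
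\[
 f\big((\beta_m(u_i))_i\big)=[f((u_i)_i)]\qquad(u_i\in\Tm_0(Y)).
\]
This is total by~\eqref{eq:surj}, and well defined by the congruence rule applied to $Z_m$. Induction on terms gives:
\begin{itemize}
\item[(i)] For $w\in\Tm_1(V)$ and $\rho\colon V\to\Tm_0(Y)$, the value of $w$ under $\beta_m\cdot\rho$ is $[w\rho]$.
\end{itemize}
We also have:
\begin{itemize}
\item[(ii)] For $u\in\Tm_0(Y)$ and $1\le k\le m+1$, the value of $ud^k$ under $\beta_{m+1-k}\colon Y\to A_{m+1-k}$ is $[ud]$.
\end{itemize}
Indeed, for $y\in Y$, the term $yd^{k-1}$ is evaluated within levels at most $m$, so its value is $\beta_m(y)$. As $ud^k=(ud)d^{k-1}$, claim (ii) follows from (i).

We check that $A$ is a model. Only axioms evaluated in the top carrier need attention. Axioms of depth $0$ hold there because their instances are derivable, and axioms of depth $1$ hold for the same reason, by (i). Let $l=r$ be an axiom of depth $k$ with $2\le k\le m+1$, and take a valuation in $A_{m+1-k}$. By~\eqref{eq:surj}, it has the form $\beta_{m+1-k}\cdot\rho$, with $\rho$ taking values in $\Tm_0(Y_1)$. The second stage provides states $y,z$ such that $yd^k$ is $l\rho$ and $zd^k$ is $r\rho$. By (ii), the values of $l$ and $r$ are $[d(y)]$ and $[d(z)]$. These agree, since $d(y)=d(z)$ belongs to $\Ax_{m+1}(Y)$.

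Now let $(u,v)\in Z_{m+1}$. The equation $ud^{m+1}!=vd^{m+1}!$ is derivable, so it holds in $A$ under $\star\mapsto\star$. By (ii) with $k=m+1$, this says that $ud\approx vd$, as required.

Finally, let $\T$ be finitary. By Lemma~\ref{lem:flat}, each state of $Y$ reaches only finitely many states outside $X$. In each round, D chooses a finite derivation witnessing admissibility and plays only the pairs of $Z_m$ that it uses. She declares only the states that occur in the derivation, the states that witness its uses of $\Ax_{m+1}(Y)$, and the states reachable from these. This is again a winning strategy.
\end{proof}

\begin{proof}[Details for Remark~\ref{rem:two}]
Reduce to a theory that is a set, as above, and apply the first stage to each system separately, obtaining $Y$ and $Y'$. The second stage is void for depth-1 theories, so the preceding proof applies to $Y+Y'$. Let $Z'_m$ consist of the pairs of $Z_m$ that lie in $\Tm_0(Y)\times\Tm_0(Y')$. By~\eqref{eq:surj}, $Z'_m$ pairs each state of $Y'$ with a term over $Y$. Hence it proves every depth-0 term over $Y+Y'$ equal to a term over $Y$ with the same $m$-step behaviour. Two terms over $Y$ with the same $m$-step behaviour are paired with a common term over $Y'$. So $Z'_m$ derives all of $Z_m$, and D can play it instead.
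\end{proof}

\subsection{Proofs for Section~\ref{sec:inf}}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
(1)$\Rightarrow$(3). Let $h\colon(FX,d^\#)\to(B,b)$ be a coalgebra morphism merging $s,t$. Put $Y=X+B$, and for $y\in B$ let $d(y)$ be a depth-1 term over $B$ with value $b(y)$. Let $g\colon FY\to B$ be the homomorphism that agrees with $h$ on $X$ and is the identity on $B$. Then $g^+=b\cdot g$, since this holds on generators. Choose a set $Z\ni(s,t)$ of pairs of terms representing exactly the pairs in $\ker g$. Since $g$ is surjective, it is $e_Z$ up to isomorphism. As $g^+=b\cdot g$ merges all pairs in $Z$, Lemma~\ref{lem:derive} shows that $(Y,Z)$ is a certificate.

(3)$\Rightarrow$(2). D declares $Y$ and plays $Z$ in every round.

(2)$\Rightarrow$(3). The finite plays that follow a fixed winning strategy form a tree, which is a set because S always chooses from a set. Rename each auxiliary state by tagging it with the node at which it is declared. The union of all declared extensions is then an extension $Y$ of $X$. Let $Z$ consist of $(s,t)$ and all pairs that D plays anywhere in the tree. Each $(u,v)\in Z$ occurs in a configuration in the tree, and D's move there shows that $Z\vdash ud=vd$.

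(3)$\Rightarrow$(1). By Lemma~\ref{lem:derive}, $e_Z^+$ merges all pairs in $Z$. Hence $e_Z^+=b\cdot e_Z$ for some homomorphism $b\colon FY/Z\to\barM(FY/Z)$. So $e_Z$ is a coalgebra morphism, and its composite with the coalgebra morphism $FX\to FY$ merges $s$ and $t$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:closed}}\label{app:closed}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
We repeat the argument of~\cite{FBKMS22}. If there is a configuration at all, then $FX$ is non-empty. A homomorphism $h\colon FX\to B$ factors as $i\cdot e_Z$, where $Z=\ker h$ and $i$ is an embedding. Since $h^+=\barM i\cdot e_Z^+$ and $\barM i$ is injective, $\ker h$ is admissible at every pair in $\ker h^+$. For the finite games, apply this to $h=\beta_m$. For the infinite game, apply it to a coalgebra morphism $h$, for which $\ker h\subseteq\ker h^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
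Assume (1). We verify the hypothesis of Lemma~\ref{lem:closed}. Let $A\subseteq B$ be non-empty algebras, and let $u,v\in\Tm_1(A)$ have the same value in $\barM B$. By Lemma~\ref{lem:derive} and finitarity, $Z\vdash u=v$ for a finite set $Z$ of depth-0 equations over the variables $B$ that are true in $B$. Regard the variables outside $A$ as unknowns. Purity gives a map $\rho\colon B\to A$ fixing $A$ such that $Z\rho$ is true in $A$. Applying $\rho$ to the derivation gives $Z\rho\vdash u=v$. Hence $u,v$ have the same value in $\barM A$. This proves (2) and (3).

Now assume that (1) fails. There are non-empty algebras $A\subseteq B$, a non-empty tuple $\bar a$ in $A$, and finite tuples $\bar p,\bar q$ of depth-0 terms such that the formula
\[
 \varphi(\bar\xi):\quad\exists\bar\zeta.\ \bar p(\bar\xi,\bar\zeta)=\bar q(\bar\xi,\bar\zeta)
\]
holds of $\bar a$ in $B$, say with witnesses $\bar b$, but not in $A$. To a finitary presentation of $T$, add depth-1 constants $\bar{\mathsf a},\bar{\mathsf b}$, depth-1 operations $l,r,g$, and the depth-1 axioms
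\[
 \bar p(\bar{\mathsf a},\bar{\mathsf b})=\bar q(\bar{\mathsf a},\bar{\mathsf b}),\qquad
 l(\bar\xi)=g(\bar\xi,\bar\zeta,\bar p(\bar\xi,\bar\zeta)),\qquad
 r(\bar\xi)=g(\bar\xi,\bar\zeta,\bar q(\bar\xi,\bar\zeta)).
\]
This leaves $M_0=T$. Let $X$ have states $\bar z,x,y$, with $d(z_i)=\mathsf a_i$, $d(x)=l(\bar z)$, and $d(y)=r(\bar z)$.

In the open game at $(x,y)$, D declares states $\bar z'$ with $d(z'_j)=\mathsf b_j$ and claims $\bar p(\bar z,\bar z')=\bar q(\bar z,\bar z')$. This is admissible by the last two axioms. In the second round, the first group of axioms lets her play $\emptyset$. So $x,y$ are equivalent at every depth $n\ge2$ and at infinite depth.

For the closed game, we prove two claims about an arbitrary $T$-algebra $C$. Both use a model $(C,B)$ of height $1$ that interprets $\bar{\mathsf a},\bar{\mathsf b}$ by $\bar a,\bar b$, and the induced homomorphism $\barM C\to B$.

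\emph{Claim 1: if $l(\bar c)=r(\bar c)$ in $\barM C$, then $\varphi(\bar c)$ holds in $C$.} Suppose that $\varphi(\bar c)$ fails. Since $\emptyset\ne A\ne B$, there are distinct $o,o'\in B$. Give the value $o'$ to $r(\bar c)$ and to $g(\bar c,\bar w,\bar q(\bar c,\bar w))$ for all $\bar w$ in $C$. Let all other values of $l,r,g$ be $o$. Since $\bar p(\bar c,\bar w)\ne\bar q(\bar c,\bar w)$ for all $\bar w$, the axioms hold. This model separates $l(\bar c)$ from $r(\bar c)$.

Let $e\colon FX\to A$ be the homomorphism with $e(z_i)=a_i$ and $e(x)=e(y)=a_1$.

\emph{Claim 2: $\ker h^+\subseteq\ker e$ for every homomorphism $h\colon FX\to C$.} Interpret $l,r,g$ by the constant value $a_1$. The axioms hold, and the composite of $h^+$ with $\barM C\to B$ agrees with $e$ on generators, hence everywhere.

Let D play an admissible $Z$ at $(x,y)$ in the closed game. By Claim~1, $\varphi(\bar z)$ holds in $FX/Z$. Since homomorphisms preserve $\varphi$ and $\varphi(\bar a)$ fails in $A$, the map $e$ does not factor through $FX/Z$. So S can choose a pair in $Z$ outside $\ker e$. By Claim~2 and Lemma~\ref{lem:derive}, D has no admissible move at that pair.
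\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outputs}]
We first construct $\M^O$. Every endofunctor $K$ on $M_0$-algebras determines a depth-1 graded monad with the same depth-0 part, whose induced functor sends $A$ to the coequalizer of the image under $K$ of the canonical presentation $FM_0A\rightrightarrows FA$~\cite[Rem.~5.4]{FBKMS22}. For $K=\barM$, this coequalizer is $\barM A$. Since $M_01=1$, all singletons are subalgebras. So for a relation $R$ on an algebra $C$, each $\{o\}\times C$ is a subalgebra of $O\times C$ isomorphic to $C$. It follows that the congruence generated by the pairs $((o,c),(o,c'))$ with $(c,c')\in R$ is the product of equality on $O$ with the congruence generated by $R$. Thus $O\times-$ preserves coequalizers, and $K=O\times\barM(-)$ yields the required $\M^O$.

If $\barM$ preserves the embeddings in question, so does $O\times\barM(-)$, and Lemma~\ref{lem:closed} applies. Otherwise, take an embedding $i\colon A\subseteq O$, an element $a_0\in A$, and distinct $p,q\in\barM A$ merged by $\barM i$. Put $X=A+\{x,y\}$. Let $e\colon FX\to A$ be the homomorphism that fixes $A$ and sends $x,y$ to $a_0$. Choose preimages $p',q'$ of $p,q$ under $\barM e$. Define a system for $\M^O$ by $d(y)=(a_0,q')$ and $d(z)=(e(z),p')$ for all other states $z$.

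The elements $p',q'$ have the same image $w$ in $\barM1$, because $FX\to1$ factors through $i\cdot e$. Hence $\beta_1=j\cdot i\cdot e$ for the embedding $j\colon O\to O\times\barM1$, $o\mapsto(o,w)$. Therefore
\[
 \beta_2(x)=(a_0,\barM j(\barM i(p)))=(a_0,\barM j(\barM i(q)))=\beta_2(y).
\]
By soundness, a winning first move $Z$ in the $2$-round closed game would lie in $\ker\beta_1=\ker e$. Its admissibility would then give $\barM e(p')=\barM e(q')$, contradicting $p\ne q$.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:cases} and~\ref{sec:hard}}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
Every depth-1 term over $A$ evaluates to a finite non-empty join of facts. The set $\down z$ contains $S$, and is saturated because the axioms hold in $(A,\barM A)$. Conversely, the saturated sets form a semilattice under inclusion. It is the top carrier of a model over $A$ in which $a(u)$ denotes the least saturated set containing that fact. The induced homomorphism sends $z$ to the least saturated set containing $S$. By monotonicity, this set contains every fact below $z$.
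\end{proof}

We prepare the proof of Theorem~\ref{thm:hard} by fixing a machine model and encoding it in a theory.

\subsubsection*{Transducers}

A \emph{transducer} has finite sets $\Gamma$ of colours and $Q$ of letters, subsets $\Gamma_q\subseteq\Gamma$ for $q\in Q$, and a set of \emph{rules} $(a,q,r,b)$, where $a,b\in\Gamma$, $q\in Q$, and $r\in Q\cup\{\varepsilon\}$. A \emph{$q$-path} from $a$ to $b$ is a possibly empty sequence of consecutive rules, all with second component $q$, that leads from $a$ to $b$. Its \emph{output} is the concatenation of the third components. Write $a\run{q/w}b$ if $b\in\Gamma_q$ and there is a $q$-path from $a$ to $b$ with output $w$. Extend this to $a\run{w/w'}b$ for words $w$ by composing such steps and concatenating outputs; for $w=\varepsilon$ it means that $a=b$ and $w'=\varepsilon$.

We distinguish a letter $q_0$ and four distinct colours $\mathsf s,\mathsf j,\mathsf i,\mathsf f$, with $\mathsf f\in\Gamma_{q_0}$. Given $m\in\omega$, put
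\[
 a_0=\mathsf s,\qquad a_1=\dots=a_m=\mathsf j,\qquad a_k=\mathsf i\quad(k>m).
\]
An \emph{$m$-computation of length $n\le\omega$} is a sequence of words $w_0=q_0,w_1,\dots$ such that $a_k\run{w_k/w_{k+1}}\mathsf f$ for all $k<n$.

\begin{lem}\label{lem:machine}
There is a transducer for which the set of $m$ having $m$-computations of every finite length is $\Pi^0_1$-hard, and the set of $m$ having an infinite $m$-computation is $\Sigma^1_1$-hard.
\end{lem}
\begin{proof}
We use two classical facts. Counter machines simulate Turing machines~\cite{Minsky67}. There is a uniformly computable family of trees $B_e\subseteq\omega^*$ such that the set of $e$ for which $B_e$ has an infinite branch is $\Sigma^1_1$-complete~\cite[Ch.~I]{Sacks90}.

Allow a counter machine to \emph{guess}, that is, to add an arbitrary natural number to a counter. Fix a machine that behaves as follows. On input $2e$, it deterministically simulates the $e$-th Turing machine on the empty tape, and stops iff that machine does. On input $2e+1$, it guesses the entries of a sequence one at a time, and stops when the sequence leaves $B_e$. The existence of arbitrarily long runs is $\Pi^0_1$-hard on even inputs, and the existence of an infinite run is $\Sigma^1_1$-hard on odd inputs.

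Write configurations as words $\ell\,1^{n_1}0\cdots1^{n_c}0$ over a finite alphabet $\Delta$, where $\ell$ is the control location and the first counter holds the input. There is a nondeterministic finite automaton with state set $P\ni\mathsf j,\mathsf i,\mathsf f$, whose transitions read at most one letter and write a word, with the following properties. Reading a configuration from $\mathsf j$ to $\mathsf f$ increments its first counter. Reading it from $\mathsf i$ to $\mathsf f$ produces exactly its successors: the automaton guesses the outcome of any zero test when it writes the new location, and checks this guess as it copies and updates the counters. Transitions that read nothing are needed only as loops writing $1$ for the guess instruction, and none starts at $\mathsf i$ or $\mathsf j$.

Put $Q=\Delta+\{\#,q_0\}$, and let $\tilde w$ be $w$ with $\#$ inserted after each letter. Take as colours $P$, a copy $P'=\{p'\mid p\in P\}$, and $\mathsf s$. Put $\Gamma_q=P'$ for $q\in\Delta$, $\Gamma_\#=P$, and $\Gamma_{q_0}=\{\mathsf f\}$. The rules are:
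\begin{itemize}
\item $(p_1,q,\tilde w,p_2')$ for each transition from $p_1$ to $p_2$ that reads $q$ and writes $w$;
\item $(p_1,\#,\tilde w,p_2)$ for each transition from $p_1$ to $p_2$ that reads nothing and writes $w$;
\item $(p',\#,\varepsilon,p)$ for each $p\in P$;
\item $(\mathsf s,q_0,\tilde w,\mathsf f)$, where $w$ is the initial configuration for input $0$.
\end{itemize}
Split rules with outputs longer than one letter into paths through fresh colours, which lie in no $\Gamma_q$. From a colour in $P$, reading $q\#$ now performs exactly one transition reading $q$, followed by any number of transitions reading nothing. So the first $m+1$ steps of an $m$-computation produce the encoded initial configuration for input $m$, and the remaining steps are exactly the steps of the machine.
\end{proof}

\subsubsection*{The theory}

Fix this transducer. The actions are the colours, the rules, and symbols $\mathsf t_q,\mathsf c_{qr},\mathsf d_{qr}$ for $q,r\in Q$. Besides monotonicity, the axioms are
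\begin{align}
 b(\xi)&\le\mathsf t_q(\zeta) &&\text{for }b\in\Gamma_q,\label{ax:1}\\
 b(\xi)&\le a(\xi)+\mathsf c_{qq}(\zeta) &&\text{for each rule }(a,q,\varepsilon,b),\label{ax:2}\\
 \rho(\xi+\zeta)&\le a(\xi)+\mathsf c_{qr}(\zeta) &&\text{for each rule }\rho=(a,q,r,b)\text{ with }r\in Q,\label{ax:3}\\
 b(\xi)&\le\rho(\xi)+\mathsf d_{qr}(\xi) &&\text{for each rule }\rho=(a,q,r,b)\text{ with }r\in Q.\label{ax:4}
\end{align}
This theory is simulation-like.

Let $A$ be a semilattice with \emph{parameters} $c_q,t_q\in A$ for $q\in Q$. For a word $w=q_1\cdots q_k$, write $u\xrightarrow{w}v$ if there are $z_0,\dots,z_k\in A$ such that
\begin{equation}\label{eq:path}
 z_0=u,\qquad z_j\le t_{q_j}\ \text{ and }\ z_j\le c_{q_j}+z_{j-1}\quad(1\le j\le k),\qquad v\le z_k.
\end{equation}
Thus $u\xrightarrow{\varepsilon}v$ means $v\le u$, and $u\xrightarrow{q}v$ means that $v\le t_q$ and $v\le c_q+u$. These relations are stable under increasing $u$ and decreasing $v$. Concatenation of words corresponds to composition of relations, and the relations are preserved by homomorphisms that preserve the parameters.

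Equip $\barM A$ with the parameters
\[
 \hat c_q=\sum_{r\in Q}\big(\mathsf c_{qr}(c_r)+\mathsf d_{qr}(t_r)\big),\qquad \hat t_q=\mathsf t_q(t_q).
\]
Then one application of $\barM$ performs one pass of the transducer, over any semilattice $A$.

\begin{lem}\label{lem:key}
Let $a,b\in\Gamma$, $u,v\in A$, and $w\in Q^*$. Then $a(u)\xrightarrow{w}b(v)$ in $\barM A$ iff there is a word $w'$ such that $a\run{w/w'}b$ and $u\xrightarrow{w'}v$ in $A$.
\end{lem}
\begin{proof}
($\Leftarrow$) First let $\rho=(a,q,r,b)$ be a rule and $u\xrightarrow{r}v$. We claim that $b(v)\le\hat c_q+a(u)$. If $r=\varepsilon$, this follows from monotonicity and~\eqref{ax:2}. If $r\in Q$, monotonicity and~\eqref{ax:3} give
\[
 \rho(v)\le\rho(u+c_r)\le a(u)+\hat c_q,\qquad \mathsf d_{qr}(v)\le\mathsf d_{qr}(t_r)\le\hat c_q,
\]
and~\eqref{ax:4} proves the claim. By chaining these inequalities, $b(v)\le\hat c_q+a(u)$ holds whenever there is a $q$-path from $a$ to $b$ with output $w'$ and $u\xrightarrow{w'}v$; for the empty path it holds by monotonicity. If moreover $b\in\Gamma_q$, then $b(v)\le\hat t_q$ by~\eqref{ax:1}. This settles the case $w=q$. Longer words follow by composition, and the empty word by monotonicity.

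\medskip\noindent
($\Rightarrow$) Fix $a$ and $u$. Let $S_w$ be the set of facts $b(v)$ such that $a\run{w/w'}b$ and $u\xrightarrow{w'}v$ for some $w'$. By Lemma~\ref{lem:facts}, $\down a(u)=\{a(v)\mid v\le u\}=S_\varepsilon$. In view of~\eqref{eq:path}, it suffices to prove the following: if $\down z\subseteq S_w$, $z'\le\hat t_q$, and $z'\le\hat c_q+z$, then $\down z'\subseteq S_{wq}$.

Let $S'$ consist of the facts $b(v)$ for which there are $b_0(v_0)\in S_w$ and a $q$-path from $b_0$ to $b$ whose output $w''$ satisfies $v_0\xrightarrow{w''}v$. Thus $S_w\subseteq S'$, and the facts in $S'$ with colour in $\Gamma_q$ belong to $S_{wq}$. Let $S''$ consist of
\begin{itemize}
\item the facts in $S'$;
\item the facts $\mathsf c_{qr}(p)$ with $p\le c_r$ and $\mathsf d_{qr}(p)$ with $p\le t_r$, for all $r\in Q$;
\item the facts $\rho(p)$ such that $\rho=(b,q,r,b')$ with $r\in Q$, and $p\le v+c_r$ for some $b(v)\in S'$.
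\end{itemize}
We check that $S''$ is saturated. It respects monotonicity. Axiom~\eqref{ax:1} does not apply, as $S''$ has no $\mathsf t$-facts. The other axioms apply only to rules with second component $q$. For~\eqref{ax:2}, append the rule to the $q$-path. Axiom~\eqref{ax:3} is covered by the last item. For~\eqref{ax:4}, suppose that $\rho(p)$ and $\mathsf d_{qr}(p)$ are in $S''$, where $\rho=(b,q,r,b')$. Then $p\le t_r$ and $p\le v+c_r$ for some $b(v)\in S'$. So $v\xrightarrow{r}p$, and appending $\rho$ to the path shows that $b'(p)\in S'$.

By Lemma~\ref{lem:facts}, $\down(\hat c_q+z)\subseteq S''$. By the same lemma, $\down\hat t_q$ contains only $\mathsf t_q$-facts and facts with colour in $\Gamma_q$. The set $\down z'$ lies in both, hence in $S_{wq}$.
\end{proof}

\subsubsection*{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Upper bounds.} By Lemma~\ref{lem:facts}, the finite semilattices $M_n1=\barM^{\,n}1$ and the maps $\beta_n$ are computable. So graded equivalence is in $\Pi^0_1$.

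Given a certificate over a finite system $X$, choose for each of its pairs $(u,v)$ a finite derivation of $ud=vd$. Starting from $X$ and the initial pair, repeatedly add the assumptions of the chosen derivations, the states occurring in these derivations, and the states occurring in the transitions of states already added. This yields a countable certificate. Being a certificate is an arithmetical property of its code. By Theorem~\ref{thm:inf}, infinite-depth equivalence is in $\Sigma^1_1$.

\medskip\noindent
\emph{The systems.} We use the theory constructed above. For $m\in\omega$, let $X_m$ be the finite serial LTS with states $C_q,T_q$ for $q\in Q$, and $U_0,\dots,U_{m+1},V,x,y$. Write $U_k=U_{m+1}$ for $k>m+1$. The transitions are
\begin{align*}
 d(C_q)&=\sum_{r\in Q}\big(\mathsf c_{qr}(C_r)+\mathsf d_{qr}(T_r)\big), & d(U_k)&=a_k(U_{k+1}), & d(x)&=d(C_{q_0})+d(U_0),\\
 d(T_q)&=\mathsf t_q(T_q), & d(V)&=\mathsf f(V), & d(y)&=d(x)+d(V).
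\end{align*}
For a homomorphism $h\colon FX_m\to A$, let $R_k(h,w)$ be the statement that $h(U_k)\xrightarrow{w}h(V)$ in $A$, with parameters $c_q=h(C_q)$ and $t_q=h(T_q)$. The parameters that $h^+$ determines in this way are $\hat c_q$ and $\hat t_q$. So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:step}
 R_k(h^+,w)\iff\exists w'.\ a_k\run{w/w'}\mathsf f\ \text{ and }\ R_{k+1}(h,w').
\end{equation}
Moreover, $h^+(x)=h^+(y)$ iff $h^+(V)\le h^+(C_{q_0})+h^+(U_0)$. Since $h^+(V)\le h^+(T_{q_0})$ by~\eqref{ax:1}, we obtain
\begin{equation}\label{eq:start}
 h^+(x)=h^+(y)\iff R_0(h^+,q_0).
\end{equation}

\medskip\noindent
\emph{Finite depth.} Since $M_01=1$, the statement $R_k(\beta_0,w)$ is always true. Recall that $\beta_{n+1}=\beta_n^+$. By~\eqref{eq:start} and $n$ applications of~\eqref{eq:step}, the states $x,y$ are equivalent at depth $n\ge1$ iff there is an $m$-computation of length $n$. Lemma~\ref{lem:machine} gives $\Pi^0_1$-hardness.

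\medskip\noindent
\emph{Infinite depth.} By Lemma~\ref{lem:machine}, it remains to show that $x,y$ are infinite-depth equivalent iff there is an infinite $m$-computation.

Let $h$ be a coalgebra morphism into $(B,b)$ that merges $x,y$. Since $h^+=b\cdot h$, the map $h^+$ merges $x,y$, and $R_k(h,w)$ implies $R_k(h^+,w)$. By~\eqref{eq:start}, $R_0(h^+,q_0)$ holds. Whenever $R_k(h^+,w_k)$ holds, \eqref{eq:step} provides $w_{k+1}$ such that $a_k\run{w_k/w_{k+1}}\mathsf f$ and $R_{k+1}(h,w_{k+1})$, hence $R_{k+1}(h^+,w_{k+1})$. This constructs an infinite $m$-computation.

Conversely, let $(w_k)_{k\in\omega}$ be an infinite $m$-computation. Each $w_k$ is non-empty, since $a_k\ne\mathsf f$. Fix a witness of $a_k\run{w_k/w_{k+1}}\mathsf f$. Let $b_{k,j}$ be the colour it reaches after $j$ input letters, and $\pi_k(j)$ the length of its output up to that point. Put $z_{k,0}=U_k$ and $z_{k,|w_k|}=V$. Extend $X_m$ to $Y$ by auxiliary states $z_{k,j}$ for $0<j<|w_k|$, with
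\[
 d(z_{k,j})=b_{k,j}\big(z_{k+1,\pi_k(j)}\big).
\]
This formula also holds for $j=0$ and $j=|w_k|$. Let $Z$ consist of $x=y$ and all inequalities
\begin{equation}\label{eq:claims}
 z_{k,j}\le T_q,\qquad z_{k,j}\le C_q+z_{k,j-1},
\end{equation}
where $1\le j\le|w_k|$ and $q$ is the $j$-th letter of $w_k$.

Write $e=e_Z$, and equip $A=FY/Z$ with the parameters $e(C_q),e(T_q)$. Fix $k,j,q$ as in~\eqref{eq:claims}, and let $w'$ be the output produced on this letter, so that $b_{k,j-1}\run{q/w'}b_{k,j}$. The inequalities in $Z$ with first index $k+1$ give
\[
 e(z_{k+1,\pi_k(j-1)})\xrightarrow{w'}e(z_{k+1,\pi_k(j)}).
\]
By Lemma~\ref{lem:key}, $e^+(z_{k,j-1})\xrightarrow{q}e^+(z_{k,j})$. That is, $e^+$ satisfies~\eqref{eq:claims}. For $k=0$ and $j=1$, this includes $e^+(V)\le e^+(C_{q_0})+e^+(U_0)$, so $e^+(x)=e^+(y)$. Thus $e^+$ merges all pairs in $Z$, and $(Y,Z)$ is a certificate by Lemma~\ref{lem:derive}. Theorem~\ref{thm:inf} concludes the proof.
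\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
A $\Sigma^1_1$-hard set is not in $\Pi^1_1$, and in particular not in $\Pi^0_1$. So the two equivalences differ.

By a theorem of Kleene, existential quantification over hyperarithmetical sets turns arithmetical predicates into $\Pi^1_1$ predicates~\cite[Ch.~III]{Sacks90}. Hence the set of $m$ for which $(x,y)$ has a hyperarithmetical certificate over $X_m$ is in $\Pi^1_1$. It is therefore strictly contained in the $\Sigma^1_1$-hard set of $m$ for which a certificate exists. Fix $m$ in the difference. Since $M_01=1$, a certificate also wins all finite open games, so $x,y$ are equivalent in both senses.

Let $Y$ be a finite extension of $X_m$, and let $W_n\subseteq FY\times FY$ be D's winning region in the $n$-round closed game on $Y$. Then $W_0$ is the full relation and $W_{n+1}=\{(u,v)\mid W_n\vdash ud=vd\}$. By monotonicity, this is a descending chain of finite sets, so it stabilizes. If its limit contained $(x,y)$, it would be a finite, hence hyperarithmetical, certificate. So $(x,y)\notin W_n$ for some $n$.
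\end{proof}

\end{document}
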